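# Delegation with Random Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal delegates an action to a better informed but biased agent. Transfers are unavailable. The principal can verify the state at a cost, and once she knows it she takes her preferred action. Halac and Yared (2020) study such problems under deterministic verification and find that a threshold with an escape clause is optimal. We allow random verification. With quadratic losses and a log-concave prior satisfying a standard slope condition, the optimum is a *graduated review*. Small requests are granted outright. Larger ones are verified with a probability that rises continuously and never reaches one. This holds for every verification cost on an unbounded state space, and for costs up to half the squared bias on a bounded one. We give closed forms for exponential and uniform priors. With a uniform prior and a higher cost, the optimal verification probability can be hump-shaped.

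## 1 Introduction

This paper solves a problem of delegation with costly verification, in the tradition of Halac and Yared (2020), when the principal may verify at random. An agent observes a state and prefers a higher action than the principal does. There is no money. The principal commits to the probability with which each request is verified and to the action taken if it is not. She cannot commit to punish: if she verifies, she takes the action that is best for her.

The applications are familiar. Headquarters funds a division manager who likes large projects and reviews some of his proposals. A fiscal council lets a government run a deficit and examines some of its claims of hardship. In both cases a review can be made more or less likely, and it is hard to promise a bad decision once the facts are known.

Halac and Yared restrict attention to deterministic verification. Their leading rule is a *threshold with an escape clause*: the agent either picks an action below a threshold, or is verified for sure and gets the efficient action. What should the principal do if she can randomize? With unbounded penalties the answer is trivial, since rare verification then sustains the first best. Without penalties it is not, and to our knowledge the question has been open.

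We first show that a threshold with an escape clause can be strictly improved whenever the density satisfies a standard slope condition at the threshold. We then find the optimal mechanism for quadratic losses and log-concave priors satisfying that condition. Low types choose freely or are pooled at a cap. A type who asks for more receives a larger action if he is not verified, and pays for it with a larger chance of being verified. No request is verified for sure, and lotteries over unverified actions are never used.

Two priors give closed forms. Under an exponential prior, the chance of escaping verification decays exponentially above the cap. Under a uniform prior, the verification probability is increasing if the cost is at most five sixths of the squared bias. For slightly higher costs it first rises and then falls. Intermediate requests are then scrutinized the most, although the principal cannot punish.

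The difficulty is that the probability of escaping verification multiplies the curvature of the agent's payoff. Preferences over the items of a menu therefore lack single crossing, and there is no virtual value to iron type by type. We bound the principal's payoff with a pair of multipliers that solve a differential system. A fixed point argument then delivers the multipliers together with the pooling intervals.

The literature is discussed next. Section 2 presents the model, and Section 3 examines the deterministic benchmark. Section 4 characterizes the optimal mechanism. Section 5 gives the closed forms, and Section 6 concludes. Proofs are collected in Appendix A.

### Related literature

We draw on three lines of work: optimal delegation, costly verification, and their combination.

Optimal delegation goes back to Holmström (1984); see Melumad and Shibano (1991), Alonso and Matouschek (2008), and Amador and Bagwell (2013). Our slope condition comes from this literature, where it makes a cap optimal. We borrow two techniques. One is to certify a candidate by Lagrange multipliers, as in Amador, Werning and Angeletos (2006) and Amador and Bagwell (2013). The other is to summarize a lottery by its moments, as in Kováč and Mylovanov (2009) and Goltsman, Hörner, Pavlov and Squintani (2009). Our pooling intervals play the role of ironing in Myerson (1981).

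Costly verification originates with Townsend (1979). Border and Sobel (1987) and Mookherjee and Png (1989) study random audits backed by monetary penalties. Ben-Porath, Dekel and Lipman (2014), Erlanson and Kleiner (2020), Kattwinkel and Knoepfle (2023), and Hu and Li (2026) dispense with money. In those papers the principal can still punish a detected lie through the allocation. Here she cannot, and the agent's ideal action moves with the state.

The closest paper is Halac and Yared (2020). They allow general preferences and show that a threshold with an escape clause is optimal among deterministic rules when verification is cheap. They also show that it is always optimal if the principal cannot commit to inefficient actions following the verification decision and result. We keep the lack of commitment after the result, specialize to quadratic losses, and lift the restriction to deterministic rules. Harris and Raviv (1996) allow random audits in capital budgeting, but their manager always wants more capital.

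## 2 The model

### 2.1 Preliminaries

The state $\theta$ lies in $\Theta=[0,L]$, or in $\Theta=[0,\infty)$, in which case we write $L=\infty$. It has a positive, continuously differentiable density $f$. Let $\rho=f'/f$.

An action $a\in\mathbb R$ costs the principal $(a-\theta)^2$ and the agent $(a-\theta-b)^2$, where $b>0$. Only the agent observes $\theta$. The principal can learn $\theta$ at cost $\phi>0$, and she then takes the action $a=\theta$. Verification imposes no direct cost on the agent.

We measure states and actions in units of the bias, so that $b=1$. In the original units, $\phi$ below stands for $\phi/b^2$ and $\rho$ for $bf'/f$.

**Assumption 1.** The density $f$ is log-concave, and $\inf_\Theta(1+\rho)>0$.

The second part is a strict form of the usual condition $f+bf'\ge0$. On the half-line, Assumption 1 admits exponential densities, and logistic and Gumbel densities truncated at zero, provided their scale exceeds the bias. On a bounded interval, it admits every smooth positive log-concave density once the bias is small.

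### 2.2 Direct mechanisms

By the revelation principle, a mechanism assigns to each report $\theta$ a measure $m_\theta$ on actions, with total mass $r(\theta)\le1$ and a finite second moment. The report is verified with probability $1-r(\theta)$. Otherwise the action is drawn according to $m_\theta$.

Write $x=a-\theta-1$ for the gap between the action and the agent's ideal, and define
$$W(\theta)=\int(1-x^2)\,dm_\theta,\qquad w(\theta)=2\int x\,dm_\theta .$$
Verification gives the agent the payoff $-1$. Thus $W(\theta)$ is his rent relative to sure verification. Incentive compatibility requires that no type $t$ gain from reporting $\theta$:
$$W(t)\ \ge\ W(\theta)+w(\theta)(t-\theta)-r(\theta)(t-\theta)^2\qquad\text{for all }t,\theta\in\Theta.\tag{IC}$$

**Lemma 1.** *Under (IC):*

1. *$W$ is locally Lipschitz, $W+\theta^2$ is convex, and $W'=w$ almost everywhere.*
2. *$dw+2r\,d\theta$ is a nonnegative measure.*
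3. *For every real $\xi$, we have $\sigma:=\int(x-\xi)^2dm_\theta=(1+\xi^2)r-W-\xi w\ge0$. In particular, $W\le r$.*

### 2.3 Mechanism design

Relative to always verifying, the principal gains $\int(\phi-(x+1)^2)\,dm_\theta$ in state $\theta$. With $K=2-\phi$, her problem is
$$\max\ \int_\Theta f\,(W-w-Kr)\,d\theta\qquad\text{subject to (IC)}.\tag{MD}$$
Three functions will recur:
$$D(x)=1+x^2,\qquad u(x)=1+\frac{Kx}{D(x)},\qquad E(\theta,x)=\frac{2K}{D(x)^2}-1-\rho(\theta)u(x).$$
When $K>0$, we have $u\ge\phi/2$ everywhere, and $u$ increases strictly on $[-1,0]$ up to $u(0)=1$.

## 3 Benchmark: a threshold with an escape clause

Under a threshold with an escape clause, the agent may take any action up to a threshold $z$, or ask to be verified for sure. Types below $z$ take $\min\{\theta+1,z\}$, and types above $z$ are verified.

**Proposition 1.** *A threshold with an escape clause is not optimal if its threshold $z\in(0,L)$ satisfies $1+\rho(z)>0$.*

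The improvement adds one item to the menu: an action slightly above $z$, granted with a small probability. Types just above $z$ take this item, which saves verification costs. Types just below $z$ also take it, which adds verification costs. The two effects cancel to first order, and the slope condition signs the remainder.

## 4 Optimal random verification

Consider a mechanism in which report $\theta$ leads to a single action $a(\theta)$ when it is not verified. Write $\xi(\theta)=a(\theta)-\theta-1$. Local incentive compatibility ties $r$ to $a$. If the lowest report is not verified, then
$$r(\theta)=\exp\left(\int_0^\theta\frac{2\xi}{1-\xi^2}\,da\right).\tag{R}$$

**Definition 1.** A *graduated review* consists of a nondecreasing, locally Lipschitz function $a$ and the function $r$ given by (R). It must satisfy $a(\theta)\le\theta+1$ everywhere, and $a(\theta)>\theta$ up to and including the last point at which $a$ increases.

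In a graduated review, the verification probability $1-r$ is continuous, nondecreasing and below one. It is zero on an initial interval, where the agent gets his ideal action subject to a cap. Beyond that interval it rises whenever the action rises while staying below the agent's ideal.

**Proposition 2.** *Let Assumption 1 hold, and suppose that $L=\infty$ or $\phi\le1/2$.*

1. *A graduated review solves (MD). If it uses verification, it is the only solution, up to a null set of types.*
2. *On every interval where $r<1$ and $a$ is strictly increasing,*
$$\big(f\,u(\xi)\big)'=f\left(\frac{K}{D(\xi)}-1\right).\tag{ODE}$$
3. *Let $L=\infty$ and $\lambda=-\lim_{\theta\to\infty}\rho(\theta)$. If $\phi\ge1+\lambda$, full flexibility without verification is optimal. If $\phi<1+\lambda$, the optimal verification probability tends to one as $\theta\to\infty$.*

The proposition compares a graduated review with all mechanisms, including those that draw the unverified action from a lottery. In (ODE), $f\,u(\xi)$ is the shadow value of the agent's rent. The principal runs this rent down as the state rises, and uses it to buy unverified actions close to her own ideal. A threshold with an escape clause exhausts the rent at the threshold. A graduated review spreads it over higher types.

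Equation (ODE) is equivalent to
$$a'=\frac{D(\xi)^2\,E(\theta,\xi)}{K(1-\xi^2)}.$$
Where this would make $a$ decrease, types must be pooled. The proof constructs the pooling intervals.

## 5 Two closed forms

In both examples the mechanism begins with a cap $z<1$, which pools the types in $[0,\theta_1]$. The point $\theta_1$ is where the solution of (ODE) reaches the action $z$. With $\xi(\theta)=z-\theta-1$, the cap solves
$$f(0)\,|\xi(0)|\,u(\xi(0))=\int_0^{\theta_1}|\xi|\,f\,E(\theta,\xi)\,d\theta.\tag{CAP}$$

### 5.1 Exponential prior

**Proposition 3.** *Let $f(\theta)=\lambda e^{-\lambda\theta}$ with $0<\lambda<1$, and let $\phi<1+\lambda$. Let $x^*$ be the root in $(-1,0)$ of*
$$(1-\lambda)x^2-\lambda Kx-(1+\lambda-\phi)=0.$$
*The optimal mechanism pools $[0,\theta_1]$ at a cap solving (CAP), without verification. For $\theta\ge\theta_1$,*
$$a(\theta)=\theta+1+x^*,\qquad r(\theta)=\exp\left(\frac{2x^*(\theta-\theta_1)}{1-(x^*)^2}\right).$$

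Together with part 3 of Proposition 2, this solves the example for every cost.

**Example 1.** Fix $\phi<1$, put $k=\sqrt{1-\phi}$, and let $\lambda\to0$. Then $x^*\to-k$, and (CAP) gives $z\to\sqrt\phi$. The principal's gain, divided by $\lambda$, tends to
$$\int_{1-k}^{\sqrt\phi}(\phi-s^2)\,ds+(1-k)\phi=\tfrac23\phi^{3/2}+\tfrac13(1-k)^3 .$$
The best threshold with an escape clause yields only $\tfrac23\phi^{3/2}$. Randomization therefore adds little when verification is very cheap. It raises the gain by nearly one half when $\phi$ is close to one.

### 5.2 Uniform prior

For $y\in(-1,1)$, define
$$e(y)=\frac{6+2y^3}{3+y^2},\qquad \hat K(y)=\frac12+e-\frac{e^2}{3}-\frac{ye}{3}+\frac{y^2}{2}.$$
Then $\hat K(-1)=2$, $\hat K(0)=7/6$ and $\hat K'(0)=-2/3$. So $\hat K(y)=2-\phi$ has a root $y\in(-1,0]$ when $\phi\le5/6$, and a small positive root when $\phi$ is slightly larger.

**Proposition 4.** *Let $f$ be uniform on $[0,L]$ with $L>2$. There is $\bar\phi>5/6$ such that, for $\phi<\bar\phi$ and $y$ as above, the unique optimal mechanism has three parts.*

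- *Types in $[0,\theta_1]$ are pooled at a cap solving (CAP), without verification.*
- *On $[\theta_1,\theta_2]$, where $\theta_2=L-e(y)-y$, the gap $\xi$ solves (ODE) with $\xi(\theta_2)=y$.*
- *Types in $[\theta_2,L]$ are pooled at the action $L+1-e(y)$.*

*The function $r$ is given by (R). If $\phi\le5/6$, the verification probability increases strictly on $[\theta_1,\theta_2]$. If $5/6<\phi<\bar\phi$, it first increases strictly and then decreases strictly.*

The middle part integrates explicitly. With $k=\sqrt{1-\phi}$, wherever $\xi\ne-k$,
$$\theta=\text{const}+2\arctan\xi+\frac{\phi}{2k}\log\left|\frac{k+\xi}{k-\xi}\right|,\qquad r\ \propto\ \frac{1+\xi^2}{(1-\xi^2)\,|k^2-\xi^2|}.$$

The hump arises because the top pool is valuable when verification is expensive. To enter it with a high $r$, the principal rebuilds the agent's rent by granting actions above his ideal. Thus some bound on $\phi$ is needed in Proposition 2 when $L<\infty$, and that bound cannot exceed $5/6$.

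## 6 Concluding remarks

We have determined how a principal who cannot punish should verify at random. She replaces the escape clause by a graduated review, and under Assumption 1 the mechanisms we find verify no request for sure.

Two sets of cases remain open. The first concerns priors and costs outside our hypotheses: thin-tailed priors that violate the slope condition, and bounded priors with $\phi>1/2$ beyond those in Proposition 4. The second concerns a principal who can commit to a bounded penalty. Truthful and untruthful reports then lead to different payoffs after verification, so Lemma 1 no longer applies.

## Appendix A Proofs

### A.1 Incentive constraints and the benchmark

**Proof of Lemma 1.** Adding (IC) for $(t,\theta)$ and for $(\theta,t)$ shows that $w+2\theta$ is nondecreasing. Hence $w$ is locally bounded. The same two inequalities then show that $W$ is locally Lipschitz, with $W'=w$ wherever $w$ is continuous. This gives part 1.

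At a point where $w$ is differentiable, a second-order expansion of (IC) gives $w'\ge-2r$. The singular part of $dw$ is nonnegative by monotonicity. This gives part 2. Part 3 follows from $\int x^2dm_\theta=r-W$. ∎

**Proof of Proposition 1.** Add an item that takes the action $z+\delta$ with probability $\varepsilon$ and verifies otherwise. It gives type $t$ the rent $\varepsilon(z+\delta-t)(2-z-\delta+t)$.

All types in $(z,z+\delta)$ switch to it. Below $z$, the types who switch form an interval adjacent to $z$, of length $\varepsilon\delta(2-\delta)/2+O(\varepsilon^2)$. The principal loses $\phi+O(\varepsilon)$ on each of them. The derivative of her payoff at $\varepsilon=0$ is therefore
$$\int_0^\delta f(z+s)\big(\phi-(\delta-s)^2\big)ds-\phi f(z)\frac{\delta(2-\delta)}2=\frac{\phi\delta^2}{2}\big(f(z)+f'(z)\big)+o(\delta^2),$$
which is positive for small $\delta$. ∎

**Lemma 2.** *Let $a\ge0$ be nondecreasing and locally Lipschitz, and let $\bar\theta=\sup\operatorname{supp}da$. Suppose that $\xi>-1$ on $[0,\bar\theta]\cap\Theta$, and that (R) gives $r\le1$. If either $\xi\le0$, or $L<\infty$ and $\xi<1/(L+1)$, then $(a,r)$ satisfies (IC).*

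*Proof.* Type $t$ obtains $P(\theta)=r(\theta)(1-x^2)$ from report $\theta$, where $x=a(\theta)-t-1$. By (R), almost everywhere,
$$P'(\theta)=\frac{2r\,a'(\theta)\,(t-\theta)\,(1+\xi x)}{1-\xi^2}.$$
Under either hypothesis, $1+\xi x>0$ whenever $\theta\le\bar\theta$ and $x\le1$.

For $\theta<t$ we have $x<\xi<1$, so $P$ is nondecreasing on $[0,t]$. Now consider $\theta>t$. If $t\ge\bar\theta$, then $P$ is constant there. Otherwise $P(t)>0$, while $P$ is nonincreasing as long as $x\le1$ and is negative afterwards. ∎

### A.2 A certificate of optimality

Fix a candidate $(a,r^*)$ as in Lemma 2, and a point $\theta_0$ such that $\xi=0$ on $[0,\theta_0)$. Write $D$ for $D(\xi(\theta))$. The candidate has $W^*=r^*(1-\xi^2)$ and $w^*=2r^*\xi$.

A *certificate* consists of locally Lipschitz functions $\mu,\Lambda$ and a locally bounded function $\alpha$, defined from $\theta_0$ onward, with the following properties.

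- **(C1)** $\mu'=\alpha-f$ and $\Lambda'=\mu-f-\alpha\xi$ almost everywhere.
- **(C2)** $\alpha\ge0$, $\Lambda\ge0$, and $\beta:=\alpha D+2\Lambda-Kf\ge0$.
- **(C3)** $\Lambda=0$ on $\operatorname{supp}da\cap(\theta_0,L)$, and $\beta=0$ wherever $r^*<1$.
- **(C4)** If $L<\infty$, then $\mu(L)=\Lambda(L)=0$. If $L=\infty$, then $\alpha,\mu,\Lambda$ are $O(f)$.
- **(C5)** One of the following holds:
  - (a) $\theta_0=0$, $\mu(0)\ge0$ and $\Lambda(0)=-\xi(0)\mu(0)$;
  - (b) $\xi(\theta_0)=\Lambda(\theta_0)=0$, $\mu(\theta_0)\ge f(\theta_0)$, and $\rho\ge K-1$ on $[0,\theta_0)$.

**Lemma 3.** *Under Assumption 1, a candidate with a certificate solves (MD). It is the only solution, up to a null set, if in addition there is $\theta_1\in[\theta_0,L)$ such that:*

1. *$a$ is constant on $[\theta_0,\theta_1]$, and $\xi(\theta_1)>-1$;*
2. *$\alpha>0$ near $\theta_1$ and on $(\theta_1,L)$, and $\Lambda>0$ at every $\theta<L$ with $\xi(\theta)\le-1$;*
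3. *either $\mu(\theta_0)>0$, or $\theta_1>\theta_0$ and $\alpha,\beta>0$ on $(\theta_0,\theta_1)$.*

*Proof.* Take any incentive compatible mechanism, and define $\sigma$ as in Lemma 1 using the candidate's $\xi$. By (C1), two integrations by parts, and the identity $W+\xi w=Dr-\sigma$,
$$\int_p^\tau f(W-w-Kr)=\big[\Lambda w-\mu W\big]_p^\tau+\int_p^\tau\beta r-\int_p^\tau\alpha\sigma-\int_p^\tau\Lambda\,(dw+2r\,d\theta).\tag{1}$$
The last two integrals are nonnegative by Lemma 1. For the candidate they vanish, since $dw^*=-2r^*d\theta$ off the support of $da$.

Take $p=\theta_0$ and let $\tau\to L$. The boundary term at $\tau$ vanishes by (C4). For $L=\infty$, this uses three facts: (IC) bounds $W$ below by a quadratic, $w^2\le4r(r-W)$, and $f$ decays exponentially.

In case (a), the boundary term at $0$ is $\mu(0)(W+\xi w)(0)\le\mu(0)D(\xi(0))$. In case (b), it is $\mu(\theta_0)W(\theta_0)$, and we add the identity
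$$\int_p^\tau f(W-w-Kr)=\big[-fW\big]_p^\tau+\int_p^\tau f\big((1+\rho)W-Kr\big)\tag{2}$$
with $p=0$ and $\tau=\theta_0$. Since $W\le r\le1$, $1+\rho>0$, $1+\rho\ge K$ and $\mu(\theta_0)\ge f(\theta_0)$, the resulting terms are largest when $W=r=1$ on $[0,\theta_0]$. The candidate attains every one of these bounds, as well as $\int\beta r\le\int\beta$. Hence it is optimal.

For uniqueness, note that an optimal mechanism also attains every bound. Where $\alpha>0$, almost every $m_\theta$ is then concentrated at $a(\theta)$, so that $W=r(1-\xi^2)$ and $w=2r\xi$. We first show that the mechanism agrees with the candidate up to $\theta_1$. This is immediate if $\alpha,\beta>0$ on $(\theta_0,\theta_1)$.

Suppose instead that $\mu(\theta_0)>0$. If $\theta_0>0$, equality in (2) gives $W(0)=1$ and $W=r$ almost everywhere on $[0,\theta_0]$. Hence $w=0$ and $W=1$ there. In all cases, $m_{\theta_0}$ is a unit mass at $a(\theta_0)$. So (IC) gives $W\ge W^*$ on $[\theta_0,\theta_1]$, while $W\le W^*$ just to the left of $\theta_1$. On this interval $W+\theta^2$ is convex and $W^*+\theta^2$ is affine. Thus $W=W^*$, and Lemma 1 gives $r=1$ and $\sigma=0$.

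Beyond $\theta_1$, the equation $(1-\xi^2)W'=2\xi W$ determines $W$ as long as $\xi>-1$. The gap can reach $-1$ only in the final pool. There $\Lambda>0$, so $dw=-2r\,d\theta$, and $r$ stays constant. ∎

### A.3 Constructing the pools

In this subsection Assumption 1 holds and $K>0$. For a given $\xi$, let (S) be the system (C1) with
$$\alpha=(Kf-2\Lambda)^+/D,\qquad\text{so that}\qquad\beta=(2\Lambda-Kf)^+ .$$
Its right-hand side is Lipschitz in $(\mu,\Lambda)$, uniformly in $\xi$. We record four facts.

**(F1)** At a zero of $\Lambda$, the one-sided derivatives are $\Lambda'(\theta\pm)=\mu-f\,u(\xi(\theta\pm))$.

**(F2)** On an interval where $a$ is constant and $2\Lambda<Kf$, differentiation gives
$$(D\Lambda')'+4\Lambda/D=DfE .$$
The homogeneous solutions are $\xi/D$ and $(1-\xi^2)/D$. If $\Lambda=\Lambda'=0$ at an endpoint $p$ of such an interval, it follows that
$$\Lambda(\theta)=\int|t-\theta|\,\frac{1+\xi(\theta)\xi(t)}{D(\xi(\theta))}\,f(t)\,E(t,\xi(t))\,dt,$$
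where the integral runs over the points between $p$ and $\theta$.

**(F3)** Since $\rho>-1$ and $u>0$, for $s\ge0$ we have
$$E(\theta,-s)<K\bar E(s),\qquad \bar E(s):=\frac{2-s-s^3}{(1+s^2)^2}.$$
The function $\bar E$ is positive on $[0,1)$ and nonpositive on $[1,\infty)$.

**(F4)** For $L<\infty$, let $(\mu_z,\Lambda_z)$ solve (S) with $a\equiv z$ and $\mu_z(L)=\Lambda_z(L)=0$. Then $(\Lambda_z+\xi\mu_z)'=-f(z-\theta)$. Therefore
$$\Lambda_z+\xi\mu_z=\int_\theta^Lf(t)(z-t)\,dt,\qquad \Lambda_z(\theta)=\int_\theta^Lf(t)(\theta+1-t)\,dt+\xi(\theta)\int_\theta^L\alpha .$$
We write $I_z=[\max\{0,z-1\},L)$ for the set of $\theta<L$ on which $\xi\le0$.

The next lemma solves (S) backward from a point $T>0$, with
$$\Lambda(T)=0,\qquad \mu(T)=f(T)u(x_T),\qquad x_T\in(-1,0).$$
It is used in two situations:

- **(U)** $L=\infty$. We then set $\bar a=T+1$.
- **(B)** $T<L<\infty$ and $\bar a=T+1+x_T$. The terminal data are those of $(\mu_{\bar a},\Lambda_{\bar a})$ at $T$. Moreover, $\Lambda_{\bar a}\ge0$ on $I_{\bar a}$ and $\bar a>\mathbb E\theta$.

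Fix a positive $\varepsilon<\min\{1+x_T,\ \phi\inf(1+\rho)/4\}$. At $x=-1+\varepsilon$, we then have
$$\frac K{D(x)}-1-\rho u(x)=\frac{K\varepsilon}{D(x)}-(1+\rho)u(x)<0.\tag{3}$$

**Lemma 4.** *There exist $\theta_0\in[0,T)$ and a nondecreasing Lipschitz function $a$ on $[\theta_0,T]$ with these properties:*

1. *$-1+\varepsilon<\xi<0$ on $(\theta_0,T]$. In situation (B), $a(T)=\bar a$.*
2. *$\Lambda\ge0$ on $[\theta_0,T]$, and $\Lambda=0$ on $\operatorname{supp}da\cap(\theta_0,T]$.*
3. *At every zero of $\Lambda$ in $(\theta_0,T)$, we have $\Lambda'=0$ and $\mu=fu(\xi)$.*
4. *Either $\theta_0=0$, $\mu(0)>0$ and $\Lambda(0)=-\xi(0)\mu(0)$; or $\xi(\theta_0)=\Lambda(\theta_0)=0$ and $\mu(\theta_0)\ge f(\theta_0)$.*

*Proof.* Let $\mathcal K$ be the set of pairs $(a_0,\eta)$, where $a_0\ge\varepsilon$ and $\eta$ is a nonnegative measure on $[0,T]$, such that $a(\theta)=a_0+\eta([0,\theta])$ satisfies
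$$\theta+\varepsilon\le a(\theta)\le\min\{\theta+1,\bar a\}\qquad\text{on }[0,T].$$
This set is nonempty, convex and weak\* compact. Weak\* convergence makes $\xi$ converge almost everywhere. The solution $(\mu,\Lambda)$ of (S) therefore depends continuously on $(a_0,\eta)$ in the uniform norm.

Put $h=\Lambda(0)+(a_0-1)\mu(0)$. Map each $(a_0,\eta)$ to the set of minimizers over $\mathcal K$ of
$$(\tilde a_0,\tilde\eta)\mapsto h\,\tilde a_0+\int\Lambda\,d\tilde\eta .$$
This correspondence has a closed graph and nonempty convex values. By the theorem of Fan (1952) and Glicksberg (1952), every such correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point. Take one. We may delete any atom of $\eta$ at $T$, since this affects neither feasibility, nor (S), nor the objective.

At the fixed point, $\Lambda\ge0$ wherever mass can be added to $\eta$, and $\Lambda\le0$ wherever mass can be removed. Likewise, $h\ge0$ if $a_0$ can be raised, and $h\le0$ if it can be lowered. Say there is *contact* if $\xi$ vanishes somewhere. The function $\xi$ is upper semicontinuous. Let $\theta_0$ be its largest zero if there is contact, and let $\theta_0=0$ otherwise.

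**Step 1: $\theta_0<T$.** Suppose $\xi(T)=0$. By (F1), $\Lambda'(T-)<0$, so $\Lambda>0$ just to the left of $T$. Mass is removable there, so $\eta$ has none. Then $a=T+1$ near $T$, which violates $a\le\theta+1$.

**Step 2: $\Lambda\ge0$ on $[\theta_0,T]$, and $h\ge0$ if there is no contact.** If $a(T)<\bar a$, mass can be added at any $\theta>\theta_0$. Without contact, $a_0$ can also be raised. By Step 1, this covers situation (U).

Now suppose $a(T)=\bar a$ in situation (B). If $\eta=0$, then $\Lambda=\Lambda_{\bar a}\ge0$, and $h=\bar a-\mathbb E\theta>0$ by (F4). Otherwise, let $\theta'=\max\operatorname{supp}\eta$. On $[\theta',T]$ we have $\Lambda=\Lambda_{\bar a}\ge0$. Mass near $\theta'$ can be moved to any $\theta\in(\theta_0,\theta')$, so $\Lambda(\theta)\ge\Lambda(\theta')\ge0$. Without contact, this mass can also be moved into $a_0$, so $h\ge0$.

Two consequences follow from (F1). First, $\xi(T)\ge x_T$, which gives $a(T)=\bar a$ in situation (B). Second, at a zero of $\Lambda$ in $(\theta_0,T)$,
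$$u(\xi(\theta+))\le\mu/f\le u(\xi(\theta-)).$$
Since $\xi$ can only jump upward and $u$ is strictly increasing, $\xi$ is continuous at such a point. Property 3 follows.

**Step 3: the lower bound is slack on $(\theta_0,T]$.** Suppose not. The function $\xi(\theta-)$ is lower semicontinuous, so there is a largest $\theta^*>\theta_0$ with $\xi(\theta^*-)=-1+\varepsilon$. By Step 2, $\theta^*<T$. Mass to the right of $\theta^*$ is removable, so $\Lambda=0$ on $\operatorname{supp}\eta\cap(\theta^*,T]$. An atom at $\theta^*$ would also be removable. It would then sit at a zero of $\Lambda$, where jumps are impossible. So there is no such atom.

Since $a\ge\theta+\varepsilon$, there are support points $\theta_n\downarrow\theta^*$. Thus $\Lambda(\theta^*)=0$ as well. Let $u^*=u(-1+\varepsilon)$. Property 3 and the bound $\alpha\le Kf/D$ give
$$u^*\big(f(\theta_n)-f(\theta^*)\big)\le\mu(\theta_n)-\mu(\theta^*)\le\int_{\theta^*}^{\theta_n}f\,(K/D-1).$$
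Dividing by $\theta_n-\theta^*$ and passing to the limit contradicts (3).

All mass in $(\theta_0,T]$ is therefore removable, and properties 1 and 2 follow. The function $a$ is continuous on $[\theta_0,T]$ and constant off its support. On the support, $\xi=u^{-1}(\mu/f)$, and $u'$ is bounded away from zero on $[-1+\varepsilon,0]$. Hence $a$ is Lipschitz.

**Step 4: the left end.** Suppose there is contact. If $\theta_0>0$, then $\theta_0\in\operatorname{supp}\eta$. Either there is a removable atom at $\theta_0$, or $\xi$ is continuous at $\theta_0$ and nearby mass is removable. If $\theta_0=0$, then either there is a removable atom at $0$, or $a_0=1$ can be lowered, in which case $h=\Lambda(0)$. In every case $\Lambda(\theta_0)\le0$. So $\Lambda(\theta_0)=0$, and (F1) gives $\mu(\theta_0)\ge f(\theta_0)$.

Suppose there is no contact. If $\Lambda(0)=0$, then (F1) gives $\mu(0)>0$ and hence $h<0$, contrary to Step 2. So $\Lambda(0)>0$, and $a$ is constant on some interval $[0,\delta)$. In particular, $a(0)>\varepsilon$. An atom at $0$ would be removable, so there is none. Thus $a_0=a(0)$ can be lowered. This gives $h=0$ and $\mu(0)=\Lambda(0)/|\xi(0)|>0$. ∎

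The next lemma shows that $\beta=0$ and $\alpha>0$ in every pool that involves verification.

**Lemma 5.** *Let $(\mu,\Lambda)$ solve (S) on $[p,q]$, with $a$ constant, $\xi\le0$, and $\Lambda(p)=\Lambda'(p)=0$. Suppose that either*

1. *$\Lambda(q)=\Lambda'(q)=0$ and $\xi(q)\ge-1$; or*
2. *$q=L$, $\mu(L)=\Lambda(L)=0$ and $\phi\le1/2$.*

*Then $2\Lambda\le0.99\,Kf$ on $[p,q]$.*

*Proof.* Write $s=|\xi(t)|$, $v=|\xi(\theta)|$ and $\psi_s=2\arctan s$. The kernel in (F2) equals $\tfrac12(1+s^2)\,|\sin(\psi_s-\psi_v)|$. Direct integration gives
$$J_1:=\int_0^1(1-s^2)\bar E\,ds=\tfrac32-\log2,\qquad J_2:=\int_0^1s\bar E\,ds=\tfrac\pi4-\tfrac12 .$$
The density is single-peaked, so there are two cases.

Suppose $\theta$ lies to the left of the peak. Apply (F2) from $p$, together with (F3) and $f(t)\le f(\theta)$. The resulting bound is increasing in $v$ on $[0,1]$, so it suffices to consider $v\ge1$. There it gives
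$$\frac{\Lambda(\theta)}{Kf(\theta)}\le\frac{J_1}2\sin\psi_v-J_2\cos\psi_v\le\sqrt{J_1^2/4+J_2^2}<0.495 .$$

Suppose $\theta$ lies to the right of the peak. In case 1, apply (F2) from $q$. The kernel is at most $s$, so $\Lambda(\theta)\le J_2Kf(\theta)<0.29\,Kf(\theta)$. In case 2, (F4) gives $\Lambda(\theta)\le f(\theta)/2\le Kf(\theta)/3$.

Each use of (F2) is valid until $2\Lambda$ first reaches $Kf$, and the bounds themselves prevent that from happening. ∎

### A.4 Proof of Proposition 2

Given a function $a$ on $[\theta_0,\cdot)$ with $\xi(\theta_0)=0$, we extend it by $a(\theta)=\theta+1$ on $[0,\theta_0)$. We define $r$ by (R), and drop the stars from $r^*$ and $W^*$. Let $\theta_1$ be the infimum of $\operatorname{supp}da\cap(\theta_0,L)$, when this set is nonempty. Then $r=1$ on $[0,\theta_1]$.

We use one estimate twice. Suppose that $\xi(\theta_0)=\Lambda(\theta_0)=0$ and $\mu(\theta_0)\ge f(\theta_0)$, but $\rho(\theta_0)<K-1$. By log-concavity, $\rho<K-1$ from $\theta_0$ onward. Put
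$$G(\tau)=\int_{\theta_0}^\tau f(W-w-Kr).$$
Identities (1) and (2) yield
$$f(\theta_0)\le G(\tau)+\mu(\tau)W(\tau)\qquad\text{if }\Lambda(\tau)=0,\tag{4}$$
$$G(\tau)\le f(\theta_0)-f(\tau)W(\tau)-K\int_{\theta_0}^\tau f\,r\,\xi^2\qquad\text{if }W\ge0\text{ on }[\theta_0,\tau].\tag{5}$$

**The case $L=\infty$ and $\phi\ge1+\lambda$.** Here $1+\rho\ge K$ everywhere. By (2) and $W\le r\le1$, full flexibility is optimal, since it has $W=r=1$.

**The case $L=\infty$ and $\phi<1+\lambda$.** Now $K>1-\lambda>0$. Apply Lemma 4 in situation (U), with $x_T=-1/2$, a fixed $\varepsilon$, and $T=n$. Whenever $\theta_0>0$, we must have $\rho(\theta_0)\ge K-1$. Otherwise (4) and (5) at $\tau=T$ would contradict $\mu(T)<f(T)$. Since $\lim\rho<K-1$, the points $\theta_0$ are bounded in $n$.

Pools have length less than one. Every point of $[\theta_0,n-1]$ is therefore within distance one of a support point, where $\Lambda=0$ and $0<\mu\le f$. As $\rho$ is bounded, Gronwall's inequality shows that $\mu,\Lambda,\alpha$ are $O(f)$ there, uniformly in $n$. The functions $a$ are then Lipschitz on $[0,n-1]$, uniformly in $n$. Lemma 5 gives $2\Lambda\le0.99\,Kf$ on $[\theta_1,n-1]$.

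Pass to a subsequence along which $\theta_0$ and $\theta_1$ converge, the same alternative holds in property 4 of Lemma 4, and $(a,\mu,\Lambda)$ converges locally uniformly. The limit is a graduated review with $\xi\ge-1+\varepsilon$, and it has a certificate. Moreover, $\mu(\theta_0)>0$. Indeed, $\mu(0)=\Lambda(0)=0$ would give $\Lambda'(0)<0$ by (F1). Lemmas 2 and 3 now give optimality and uniqueness.

It remains to show that $r\to0$. Choose $c>0$ such that $\rho\le K-1-c$ for all large $\theta$. At a large support point $\theta$, identities (1) and (2) on $[\theta,\infty)$ give
$$\mu(\theta)W(\theta)\le f(\theta)W(\theta)-c\int_\theta^\infty fW .$$
The logarithmic derivative of $fW$ is $\rho+2\xi/(1-\xi^2)$, which is bounded below. Hence $u(\xi)=\mu/f$ is bounded away from one at such points, and $\xi$ is bounded away from zero. Since $a\to\infty$, (R) gives $r\to0$. This proves part 3.

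**The case $L<\infty$ and $\phi\le1/2$.** Suppose first that $\Lambda_z\ge0$ on $I_z$ for $z=\mathbb E\theta$. Then $z\le1$, since otherwise (F4) would give $\Lambda_z(z-1)<0$. By (F4), $\Lambda_z(0)=-\xi(0)\mu_z(0)$. Also $\mu_z(0)\ge0$: this is clear if $\xi(0)<0$, and it follows from (F1) if $\xi(0)=0$. So the constant action $\mathbb E\theta$, without verification, has a certificate.

Otherwise, let $\bar a$ be the largest $z$ such that $\Lambda_z\le0$ somewhere on $I_z$. We have $\Lambda_z'(L)\le-f(L)\phi/2$, so $\Lambda_z>0$ on an interval $(L-\delta,L)$ that does not depend on $z$. Hence $\bar a$ exists, $\bar a>\mathbb E\theta$, and $\Lambda_{\bar a}\ge0$ on $I_{\bar a}$. Let $T$ be the largest zero of $\Lambda_{\bar a}$ in $I_{\bar a}$, and let $x_T=\bar a-T-1\le0$.

We have $T>0$. For if $T=0$, then (F1) gives $\mu_{\bar a}(0)>0$, and (F4) gives $\bar a-\mathbb E\theta=x_T\mu_{\bar a}(0)\le0$. There are two possibilities.

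- If $x_T=0$, take $\theta_0=T$ and $a=\bar a$ on $[T,L]$. By (F1), $\mu(\theta_0)\ge f(\theta_0)$.
- If $x_T<0$, then $T$ is an interior minimum of $\Lambda_{\bar a}$. So $\Lambda_{\bar a}'(T)=0$, and $E(T,x_T)\ge0$ by (F2). By (F3), $x_T>-1$. Apply Lemma 4 in situation (B), and continue with $a=\bar a$ on $[T,L]$.

Either way we obtain a graduated review. If $\theta_1$ does not exist, then $r\equiv1$. If it exists, Lemma 5 gives $\beta=0$ and $\alpha>0$ on $[\theta_1,L]$. Thus (C1)–(C4) hold. For (C5), it remains to show that $\rho(\theta_0)\ge K-1$ when $\theta_0>0$.

Suppose not. Then (4) gives $f(\theta_0)\le G(L)$. If $W(L)\ge0$, this contradicts (5). If $W(L)<0$, then $\theta_0+1\le\bar a<L$ and $W(\bar a)=0$. We have $r\ge r(L)$, $\rho<K-1<1$, and $|\xi(\bar a-s)|\ge1-s$ for $s\in[0,1]$. Apply (5) at $\tau=\bar a$ and add the gain on $[\bar a,L]$ to obtain
$$G(L)\le f(\theta_0)-r(L)f(\bar a)\left[K\int_0^1e^{-s}(1-s)^2ds-\int_0^{\sqrt\phi}e^s(\phi-s^2)\,ds\right].$$
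For $\phi\le1/2$, the first term in brackets is at least $\tfrac32(1-2/e)>0.39$. The second is at most its value at $\phi=1/2$, which is below $0.32$. This is again a contradiction.

Lemmas 2 and 3 give optimality. When verification is used, $\theta_1$ exists and $\Lambda>0$ on $(T,L)$, so they also give uniqueness. This completes part 1.

Finally, on an interval where $a$ increases strictly and $r<1$, we have $\Lambda=\beta=0$. Thus $\alpha=Kf/D$ and $\mu=fu(\xi)$, and the equation $\mu'=\alpha-f$ is (ODE). This proves part 2. ∎

### A.5 The closed forms

**Lemma 6.** *Let $K>0$. Let $\xi^*\in(-1,1)$ solve (ODE) on $[0,\theta_2]$, and suppose that $a^*=\theta+1+\xi^*$ is strictly increasing, with $a^*(0)<1<a^*(\theta_2)$. For $z\in[a^*(0),1]$, define $\theta_1$ by $a^*(\theta_1)=z$, and suppose that $E(\theta,z-\theta-1)>0$ on $[0,\theta_1)$.*

*Then (CAP) has a root $z\in(a^*(0),1)$. For $a=\max\{z,a^*\}$, there are multipliers on $[0,\theta_2]$ that satisfy (C1), (C2) and (C5a), with $\Lambda=0$ and $\alpha>0$. They have $\beta>0$ before $\theta_1$, and $\beta=0$ and $\mu=fu(\xi)$ from $\theta_1$ onward.*

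*Proof.* The left side of (CAP) exceeds the right side at $z=a^*(0)$, and falls short of it at $z=1$. So a root exists.

On $[\theta_1,\theta_2]$, put $\alpha=Kf/D$ and $\mu=fu(\xi)$. Then (C1) is (ODE). On $[0,\theta_1]$, put
$$\alpha\,\xi^2=f(0)|\xi(0)|+\int_0^\theta|\xi|\,(f+f'),\qquad\mu=f+\alpha\xi .$$
Then (C1) holds and $\mu(0)=0$. The function $\gamma=\beta\xi^2/D$ satisfies
$$\gamma(0)=f(0)|\xi(0)|\,u(\xi(0)),\qquad\gamma'=-|\xi|fE .$$
By (CAP), $\gamma$ decreases to zero at $\theta_1$. Hence $\beta>0$ before $\theta_1$, and $\mu$ is continuous at $\theta_1$. ∎

**Proof of Proposition 3.** The quadratic is negative at $0$ and equals $(1-\lambda)\phi>0$ at $-1$, so $x^*$ is well defined. The quadratic equation says that $\xi^*\equiv x^*$ solves (ODE). Since then $a^{*\prime}=1$, we have $E>0$ at $x^*$. As $\rho=-\lambda<0$, the function $E$ decreases in $|x|$ on $[-1,0]$. So $E>0$ along every cap. Lemma 6, applied with $\theta_2$ arbitrarily large, supplies a certificate. Lemmas 2 and 3 give optimality and uniqueness. ∎

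**Proof of Proposition 4.** Scale the objective so that $f=1$. Write $e=e(y)$, $\bar a=L+1-e$ and $\ell=L-\theta$. At $\phi\le5/6$ we have $e\le2$ and $0<e+y\le2$. Hence $\bar a>1$ and $0<\theta_2<L$, and these inequalities persist for slightly larger $\phi$.

*The top pool.* On $[\theta_2,L]$, take $a=\bar a$, so that $\xi=\ell-e$. Define
$$C=\frac{\ell^3}3-\ell^2+K\ell,\qquad \mu=\ell-\frac CD,\qquad \Lambda=\ell-\frac{\ell^2}2+\frac{\xi C}D,\qquad \alpha=\frac{K-2\Lambda}{D}.$$
These satisfy (C1) and (C4), with $\beta=0$. Expanding in $\xi$ and using the definitions of $e$ and $\hat K$ gives
$$\frac{D\Lambda}{\ell}=1-\frac e2+\Big(K-\frac12-e+\frac{e^2}3\Big)\xi+\frac{e\,\xi^2}6-\frac{\xi^3}6=\frac{(\xi-y)^2(e-2y-\xi)}6 .$$
Thus $\Lambda>0$ on $(\theta_2,L)$, and $\Lambda$ has a double zero at $\theta_2$. Since $C\ge0$, we have $\Lambda\le1/2$ when $y\le0$, and $\Lambda\le1/2+o(1)$ as $y\downarrow0$. As $K$ is at least $7/6-o(1)$, it follows that $\alpha>0$. By (F1) and (F2), $\mu(\theta_2)=u(y)$ and $E\ge0$ at $y$.

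*The middle part and the cap.* With $\rho=0$, (ODE) reads
$$\xi'=\frac{D\,(k^2-\xi^2)}{K(1-\xi^2)}.$$
Solved backward from $y<k$, the solution moves monotonically toward $-k$. The function $E=2K/D^2-1$ decreases in $|x|$ and is positive for $|x|\le k$. So $E>0$ along this solution before $\theta_2$, and along every cap. Hence $a^*$ is strictly increasing. Also $\xi^*(0)<0$ when $y\le0$, and by continuity when $y$ is small and positive. Lemma 6 supplies the remaining multipliers.

*Feasibility and shape.* If $\phi\le5/6$, then $\xi<0$ on $[\theta_1,\theta_2)$. So $r$ decreases strictly there, and Lemma 2 applies.

If $y>0$ is small, $\xi$ crosses zero exactly once, at a point $\theta^+<\theta_2$. By (R), $r$ decreases strictly on $[\theta_1,\theta^+]$ and increases strictly on $[\theta^+,\theta_2]$. As $y\downarrow0$, the increase vanishes. The decrease stays bounded away from zero, because $a(\theta_1)<1$ while $a(\theta^+)\to L-1>1$. Thus $r\le1$ and $\xi\le y<1/(L+1)$ for $\phi$ close enough to $5/6$, so Lemma 2 applies again.

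In both cases, Lemma 3 gives optimality and uniqueness. ∎
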